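\documentclass[a4paper, 11pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{obs}[theo]{Remark}
\DeclareMathOperator{\Fix}{Fix}

\title[A short proof of the quantitative Tits alternative]{A short proof of the quantitative Tits alternative for packed, Gromov hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the free subgroup theorem of Cavallucci and Sambusetti for discrete groups of packed, Gromov hyperbolic spaces with a convex geodesic bicombing. The generalized Margulis Lemma of Breuillard, Green and Tao is replaced by a half-page argument modelled on Shimizu's lemma. The resulting constant is explicit.
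\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this note is to give a short, self-contained proof of the quantitative Tits alternative of N.~Cavallucci and A.~Sambusetti \cite{CS21}. Their theorem concerns discrete groups acting on a Gromov hyperbolic space which is \emph{$P_0$-packed at scale $r_0$}: no closed ball of radius $3r_0$ contains more than $P_0$ points at mutual distance greater than $2r_0$. The space is also required to be a \emph{GCB-space}, a weak form of non-positive curvature recalled in Section~\ref{sec-gcb}. Hadamard manifolds of pinched negative curvature are the model examples.

J.~Tits \cite{Tit72} found free subgroups in all finitely generated linear groups which are not virtually solvable. A quantitative version of his alternative bounds the word length of the free generators. For packed hyperbolic spaces, such bounds were obtained for free \emph{semigroups} by Breuillard--Fujiwara \cite{BF18} and by Besson--Courtois--Gallot--Sambusetti \cite{BCGS17}. For pinched Hadamard manifolds, Dey--Kapovich--Liu \cite{DKL19} obtained free \emph{groups} in which one generator is a bounded power of a prescribed element. In \cite{CS21} this last feature is called \emph{specification}, and it is extended to GCB-spaces. We will prove:

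\begin{theo}[Quantitative free subgroup theorem with specification]\label{main}
For all $P_0,r_0,\delta>0$ there is an integer $N=N(P_0,r_0,\delta)$ with the following property. Let $X$ be a $\delta$-hyperbolic \textup{GCB}-space, $P_0$-packed at scale $r_0$, and let $a,b$ be isometries of $X$ generating a discrete, non-elementary group $\Gamma$.
\begin{itemize}
\item[(i)] If $a$ is not elliptic, there is a word $w$ in $a^{\pm1},b^{\pm1}$ of length at most $N$ such that $a^N$ and $w$ freely generate a free semigroup.
\item[(ii)] If $\Gamma$ is torsion-free, there is a word $w$ in $a^{\pm1},b^{\pm1}$ of length at most $N$ such that $a^N$ and $w$ freely generate a free group.
\end{itemize}
\end{theo}

This contains \cite[Theorem 1.1]{CS21}, where the isometries are moreover assumed to preserve the bicombing and where (i) is stated for one of $a^{\pm N}$. An explicit value of $N$ is given by formulas \eqref{eq-cov} and \eqref{eq-N}.

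The proof in \cite{CS21} rests on the generalized Margulis Lemma of Breuillard--Green--Tao \cite[Corollary 11.17]{BGT12}, hence on the structure theory of approximate groups; so does the semigroup theorem of \cite{BF18}. Our main observation is that the part of the Margulis Lemma which is needed here has a direct proof.

\begin{theo}[Margulis Lemma at a non-elliptic element]\label{margulis}
Let $X$ be a proper, geodesic, $\delta$-hyperbolic space and let $R\geq\delta>0$. Assume that every closed ball of radius $3R+14\delta$ is a union of at most $C$ sets of diameter at most $\delta$. Let $\Gamma$ be a discrete group of isometries of $X$, let $x\in X$, and let $g\in\Gamma$ be a non-elliptic element with
$$d(x,g^kx)\leq R\qquad\text{for } 1\leq k\leq C^2.$$
Then every $h\in\Gamma$ with $d(x,hx)\leq R$ preserves the set of fixed points of $g$ at infinity.
\end{theo}

This is weaker than the result of \cite{BGT12}: it needs hyperbolicity and a non-elliptic element, and it says nothing about nilpotency. It suffices for Theorem~\ref{main}.

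The remaining geometry is also shorter than in \cite{CS21}. We keep the division into two cases, according to whether $a$ has small or large translation length. In each case, however, the base point for ping-pong is found by covering a single geodesic line with two closed sets, which must meet. This replaces Helly's theorem, the comparison between Margulis domains of different levels, the construction of invariant axes, and the three subcases on the distance between axes. Apart from standard facts about the Gromov boundary, stated in Section~\ref{sec-hyp}, everything is proved below.

Several ideas are borrowed. The substitution $h\mapsto hgh^{-1}$ behind Theorem~\ref{margulis} is that of Shimizu \cite{Shi63} and J{\o}rgensen \cite{Jor76}; see Martin \cite{Mar93} for a version of J{\o}rgensen's inequality in pinched curvature. What we add is to replace $g$ by a power chosen by the pigeonhole principle, and to measure progress by a Gromov product. We are not aware of an earlier use of this argument. The passage from $b$ to $bab^{-1}$, the division into two cases, ping-pong with half-spaces, and the use of the Margulis Lemma to bound the overlap of two axes all appear in \cite{DKL19}, and then in \cite{CS21}. For recent results on such overlaps see \cite[Section 4]{FT26}. The counting of the elements $c^ja^{-j}$ in Lemma~\ref{overlap} is familiar from acylindrical and WPD actions \cite{BeF02}. Lemma~\ref{covering} comes from \cite{CS20,CS21}, and Lemmas~\ref{displacement}, \ref{independent} and \ref{pingpong} are forms of well-known facts.

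\subsection{Notation}
We write $\overline B(x,R)$ for a closed ball. For an isometry $g$ we set
$$|g|_x=d(x,gx),\qquad \|g\|=\lim_{n\to+\infty}\frac{|g^n|_x}{n}.$$
The \emph{asymptotic displacement} $\|g\|$ does not depend on $x$, is invariant under conjugation, and satisfies $|n|\,\|g\|=\|g^n\|\leq|g^n|_x$ for all $n\in\mathbb Z$.

A group $\Gamma$ of isometries of a proper space is \emph{discrete} if the set $\{g\in\Gamma : |g|_x\leq R\}$ is finite for all $x$ and $R$. An isometry is \emph{elliptic} if its orbits are bounded. In a discrete group, the elliptic elements are those of finite order.

\section{Packing in GCB-spaces}\label{sec-gcb}

A \emph{geodesic bicombing} selects, for all $x,y\in X$, a geodesic $\sigma_{xy}\colon[0,1]\to X$ of constant speed from $x$ to $y$. A \emph{GCB-space} is a complete metric space with a geodesic bicombing such that:
\begin{itemize}
\item all the functions $t\mapsto d(\sigma_{xy}(t),\sigma_{x'y'}(t))$ are convex;
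\item subsegments and reversals of selected geodesics are selected;
\item each selected geodesic lies in a line whose subsegments are all selected.
\end{itemize}
The bicombing is used only in the next lemma. We may assume that $P_0$ is an integer.

\begin{lemma}\label{covering}
Let $X$ be a \textup{GCB}-space, $P_0$-packed at scale $r_0$. Then $X$ is proper and, for all $R,r>0$, every closed ball of radius $R$ is a union of at most
\begin{equation}\label{eq-cov}
C(R,r)=P_0^{\lceil R/s\rceil},\qquad s=\min\{r_0,r/4\},
\end{equation}
sets of diameter at most $r$.
\end{lemma}

\begin{proof}
Fix $x\in X$ and put $\lambda=r_0/s\geq1$. Extending $\sigma_{xy}$, choose for each $y$ a point $y'$ with $\sigma_{xy'}(1/\lambda)=y$. Then $d(x,y')=\lambda d(x,y)$ and, by convexity, $d(y',z')\geq\lambda d(y,z)$. Hence $\overline B(x,3s)$ contains at most $P_0$ points at mutual distance greater than $2s$. A maximal such family shows that $\overline B(x,3s)$ is covered by at most $P_0$ closed balls of radius $2s$.

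As $X$ is geodesic, if some closed balls of radius $2s$ cover $\overline B(x,ns)$, then the concentric balls of radius $3s$ cover $\overline B(x,(n+1)s)$. By induction, $P_0^n$ closed balls of radius $2s$ suffice to cover $\overline B(x,ns)$. This gives \eqref{eq-cov}. Closed balls are therefore totally bounded and complete, hence compact.
\end{proof}

\section{Preliminaries on Gromov hyperbolic spaces}\label{sec-hyp}

\emph{From now on $X$ is a proper, geodesic, $\delta$-hyperbolic space, and the metric is rescaled so that $\delta=1$.} Thus the Gromov product $(y,z)_x=\frac12(d(x,y)+d(x,z)-d(y,z))$ satisfies
\begin{equation}\label{eq-hyp}
(p,r)_x\geq\min\{(p,q)_x,(q,r)_x\}-1
\end{equation}
for all $p,q,r,x\in X$. Equivalently, for all $x,y,z,z'\in X$,
\begin{equation}\label{eq-four}
d(x,y)+d(z,z')\leq\max\{d(x,z)+d(y,z'),\,d(x,z')+d(y,z)\}+2.
\end{equation}

\subsection{The boundary}
We refer to \cite[III.H.3]{BH99} and \cite{Vai05} for the Gromov boundary $\partial X$. For $p,q\in X\cup\partial X$ we put
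$$(p,q)_x=\inf\,\liminf_{i,j\to\infty}\,(p_i,q_j)_x,$$
where the infimum is over all sequences $p_i\to p$, $q_j\to q$ of points of $X$. With this convention \eqref{eq-hyp} remains true for all $p,q,r\in X\cup\partial X$. The product is invariant under isometries. It is infinite if $p=q\in\partial X$, and otherwise it is a finite, $1$-Lipschitz function of $x$.

A sequence $(y_i)$ converges to $\xi\in\partial X$ if and only if $(y_i,\xi)_x\to\infty$. In that case \eqref{eq-hyp} gives
\begin{equation}\label{eq-limit}
\limsup_{i\to\infty}\,(y_i,q)_x\leq(\xi,q)_x+1\qquad\text{for all } q\in X\cup\partial X.
\end{equation}
Moreover, an isometry $g$ for which $|g|_{y_i}$ is bounded fixes $\xi$.

Any two distinct points $p,q\in X\cup\partial X$ are joined by a geodesic, and $(p,q)_y=0$ for every $y$ on it. We shall also use the following facts, for $x,z\in X$ and $\xi,\eta\in\partial X$:
\begin{gather}
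(z,\xi)_x\geq d(x,z)-1\quad\text{if $z$ lies on a ray from $x$ to $\xi$;}\label{eq-ray}\\
(x,\xi)_z\leq d(x,z)-(z,\xi)_x;\label{eq-switch}\\
(\xi,\eta)_y\to\infty\quad\text{as $y$ tends to a point of }\partial X\setminus\{\xi,\eta\}.\label{eq-far}
\end{gather}
The first is a case of \eqref{eq-limit}. The second follows from the identity $(x,y)_z+(z,y)_x=d(x,z)$ as $y\to\xi$. The third follows from \eqref{eq-limit} and the inequality $(p,q)_y\geq d(x,y)-(p,y)_x-(q,y)_x$, valid for all $p,q\in X$.

\subsection{Non-elliptic isometries}
If $g$ is not elliptic, then $g^nx$ converges to a point $g^\pm\in\partial X$, independent of $x$, as $n\to\pm\infty$. The set of fixed points of $g$ in $\partial X$ is $\Fix(g)=\{g^+,g^-\}$, and $g^+\neq g^-$ if and only if $\|g\|>0$; see \cite[Chapters 9 and 10]{CDP90}. For $n>0$ we have $(g^{\pm n})^+=g^\pm$, so all non-zero powers of $g$ have the same fixed points.

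\begin{lemma}\label{displacement}
Let $g$ be a non-elliptic isometry and let $x,z\in X$. Then:
\begin{itemize}
\item[(i)] $(gx,g^\pm)_x\geq\frac12(|g|_x\pm\|g\|)-1$;
\item[(ii)] $(g^+,g^-)_x\geq\frac12(|g|_x-\|g\|)-2$;
\item[(iii)] $|g|_z\leq|g|_x+2(x,\xi)_z+4$ for $\xi\in\Fix(g)$.
\end{itemize}
\end{lemma}

\begin{proof}
The numbers $e_n=|g^{n+1}|_x-|g^n|_x$, $n\geq0$, have Ces\`aro limit $\|g\|$, so $\liminf e_n\leq\|g\|\leq\limsup e_n$. Since
$$2(gx,g^{n+1}x)_x=|g|_x+e_n,\qquad 2(gx,g^{-n}x)_x=|g|_x-e_n,$$
assertion (i) follows from \eqref{eq-limit}. Then (ii) follows from \eqref{eq-hyp}.

For (iii), apply \eqref{eq-four} with $y=g^nx$ and $z'=gz$. As $|g|_y=|g|_x$, both terms in the maximum are at most $|g|_x+d(x,z)+d(y,z)$. Hence $|g|_z\leq|g|_x+2(x,g^nx)_z+2$. Now let $n\to\pm\infty$ and use \eqref{eq-limit}.
\end{proof}

\subsection{Elementary subgroups}\label{sub-elem}
Let $\Gamma$ be a discrete group of isometries. It is \emph{non-elementary} if its limit set in $\partial X$ has more than two points. In that case the limit set is contained in every non-empty, closed, $\Gamma$-invariant subset of $\partial X$ \cite[Th\'eor\`eme 5.1]{Coo93}.

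For a non-elliptic $g\in\Gamma$, let $E(g)$ be the stabilizer of the set $\Fix(g)$ in $\Gamma$. By the above, $E(g)\neq\Gamma$ if $\Gamma$ is non-elementary. We call two elements \emph{independent} if they are non-elliptic and have no common fixed point in $\partial X$. Non-zero powers of independent elements are independent.

\begin{lemma}\label{independent}
Let $g,h\in\Gamma$, with $g$ non-elliptic.
\begin{itemize}
\item[(i)] If $h$ is non-elliptic, then $g,h$ are independent if and only if $h\notin E(g)$.
\item[(ii)] If $h\notin E(g)$, then $g$ and $hgh^{-1}$ are independent.
\end{itemize}
\end{lemma}

\begin{proof}
We first show that two non-elliptic elements $g,h\in\Gamma$ with a common fixed point $\xi\in\partial X$ satisfy $\Fix(g)=\Fix(h)$. This is clear if both have a single fixed point, so we may assume that $\xi=g^+\neq g^-$. By Lemma~\ref{displacement}(iii),
$$|g^{-n}hg^n|_x=|h|_{g^nx}\leq|h|_x+2(g^{-n}x,\xi)_x+4,$$
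which is bounded for $n\geq0$ by \eqref{eq-limit}. By discreteness, $h$ commutes with a positive power of $g$. So $h$ fixes $g^-$ too, and $\Fix(h)=\Fix(g)$.

This gives (ii), since $\Fix(hgh^{-1})=h\Fix(g)$, and the ``if'' part of (i). Conversely, if $h\in E(g)$ is non-elliptic, then $g^+\in\Fix(h^2)=\Fix(h)$.
\end{proof}

\section{The Margulis Lemma}

The idea is the following. If $h$ is a counterexample, then a suitable power of $hgh^{-1}$ is another one, which sends $g^+$ strictly closer to itself than $h$ does.

\begin{proof}[Proof of Theorem~\ref{margulis}]
Suppose that the finite set
$$F=\{h\in\Gamma\setminus E(g) : |h|_x\leq R\}$$
is not empty, and put $\xi=g^+$. By Lemma~\ref{independent}(ii), $h\xi\neq\xi$ for all $h\in F$. Choose $h\in F$ for which the finite number $t=(\xi,h\xi)_x$ is \emph{maximal}. The element $u=hgh^{-1}$ is independent of $g$, fixes $h\xi$, and satisfies $|u^k|_x\leq3R$ for $0\leq k\leq C^2$.

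Let $z$ be the point at distance $t+4$ from $x$ on a ray from $x$ to $\xi$. By \eqref{eq-ray}, \eqref{eq-hyp} and \eqref{eq-switch}, in this order,
$$(z,\xi)_x\geq t+3,\qquad(z,h\xi)_x\geq t-1,\qquad(x,h\xi)_z\leq5.$$
So Lemma~\ref{displacement}(iii) gives $|u^k|_z\leq3R+14$ for $0\leq k\leq C^2$. Thus the $C^2+1$ pairs $(u^kx,u^kz)$ lie in $\overline B(x,3R+14)\times\overline B(z,3R+14)$, and two of them are within distance $1$ in both coordinates. This yields a positive power $v$ of $u$ with
$$|v|_x\leq1,\qquad|v|_z\leq1.$$
As $v$ is independent of $g$, it belongs to $F$. On the other hand,
$$(\xi,z)_x\geq t+3,\qquad(z,vz)_x\geq d(x,z)-|v|_z\geq t+3,$$
$$(vz,v\xi)_x\geq(vz,v\xi)_{vx}-|v|_x\geq(z,\xi)_x-1\geq t+2.$$
By \eqref{eq-hyp} we get first $(\xi,vz)_x\geq t+2$ and then $(\xi,v\xi)_x\geq t+1$. This contradicts the maximality of $t$.
\end{proof}

\section{Free groups and free semigroups}

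Let $X$, $a$, $b$ and $\Gamma$ be as in Theorem~\ref{main}, still with $\delta=1$. With the function $C$ of Lemma~\ref{covering} for the rescaled metric, we set
\begin{equation}\label{eq-N}
K=C(230,1)^2,\qquad J=C(18,1/K),\qquad N=2J+10K+4.
\end{equation}
Theorem~\ref{margulis} with $R=72$ gives, for all $g,h\in\Gamma$ and $y\in X$:
\begin{equation}\label{eq-M}
\text{if $g,h$ are independent and $|h|_y\leq72$, then }\max_{1\leq k\leq K}|g^k|_y>72.
\end{equation}

The element $a$ is non-elliptic in case (ii) as well, since $\Gamma$ is then torsion-free and not cyclic. As $\Gamma$ is non-elementary, $b\notin E(a)$. Hence
$$c=bab^{-1}$$
is independent of $a$. We write $\ell=\|a\|=\|c\|$, and treat separately the cases $\ell\leq1/K$ and $\ell>1/K$. Both use the same criterion.

\subsection{Ping-pong}
Fix $x\in X$. To a non-elliptic isometry $s$ we attach the half-space
$$H(s)=\{z\in X : d(z,sx)\leq d(z,x)\},$$
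which contains $sx$ but not $x$. We say that two non-elliptic isometries $s,s'$ \emph{diverge at $x$} if
$$2(s^+,s'^+)_x+6<\min\{|s|_x,|s'|_x\}.$$

\begin{lemma}\label{pingpong}
Let $s,s',s_1,\dots,s_m$ be non-elliptic isometries.
\begin{itemize}
\item[(i)] If $s,s'$ diverge at $x$, then $H(s)\cap H(s')=\emptyset$.
\item[(ii)] If $s_i^{-1}$ and $s_{i+1}$ diverge at $x$ for all $i<m$, then $s_1\cdots s_mx\in H(s_1)$. In particular $s_1\cdots s_m\neq\mathrm{id}$.
\end{itemize}
\end{lemma}

\begin{proof}
If $z\in H(s)$ then $(z,sx)_x\geq\frac12|s|_x$, so $(z,s^+)_x\geq\frac12|s|_x-2$ by Lemma~\ref{displacement}(i) and \eqref{eq-hyp}. If also $z\in H(s')$, we get $(s^+,s'^+)_x\geq\frac12\min\{|s|_x,|s'|_x\}-3$. This proves (i).

By definition, $s_i$ maps the complement of $H(s_i^{-1})$ into $H(s_i)$. So (i) gives $s_iH(s_{i+1})\subset H(s_i)$, and (ii) follows from $s_mx\in H(s_m)$.
\end{proof}

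\subsection{Proof of Theorem~\ref{main} when $\ell\leq1/K$}
Let $\gamma$ be a geodesic line with $\gamma(-\infty)=a^+$ and $\gamma(+\infty)=c^+$. Consider its closed subsets
\begin{align*}
U&=\{y\in\gamma : |a^n|_y\geq72\text{ for all }n\neq0\},\\
V&=\{y\in\gamma : |c^k|_y\geq72\text{ for some }1\leq k\leq K\}.
\end{align*}
They cover $\gamma$, by \eqref{eq-M} applied to $g=c$ and $h=a^n$.

The set $V$ is not empty, as otherwise $c$ would have bounded displacement along $\gamma$ and would fix $a^+$. Suppose that $U$ is empty. Then for each $i\in\mathbb N$ there is $n_i\neq0$ with $|a^{n_i}|_{\gamma(i)}<72$. Since $(\gamma(i),a^+)_{\gamma(0)}=0$, Lemma~\ref{displacement}(iii) gives $|a^{n_i}|_{\gamma(0)}<76$. By discreteness, infinitely many of the $a^{n_i}$ coincide. This power of $a$ fixes $c^+$, which is impossible.

As $\gamma$ is connected, there is a point $x\in U\cap V$. Choose $s=c^k$, with $1\leq k\leq K$, such that $|s|_x\geq72$. Both $a$ and $s$ move $x$ by at least $72$ and have asymptotic displacement at most $1$. By Lemma~\ref{displacement}(ii),
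$$(a^+,a^-)_x>2,\qquad(c^+,c^-)_x>2.$$
For $\xi\in\Fix(a)$ and $\eta\in\Fix(c)$, two applications of \eqref{eq-hyp} give
$$0=(a^+,c^+)_x\geq\min\{(a^+,\xi)_x,(\xi,\eta)_x,(\eta,c^+)_x\}-2,$$
whence $(\xi,\eta)_x\leq2$. Since $x\in U$, it follows that $a^n$ and $s^{\pm1}$ diverge at $x$ for all $n\neq0$.

Put $w=sas^{-1}=ba^kb^{-1}\,a\,ba^{-k}b^{-1}$, a word of length $2k+5\leq N$. Every non-trivial reduced word in $a$ and $w$ is a product whose factors alternate between non-zero powers of $a$ and $s^{\pm1}$. By Lemma~\ref{pingpong}(ii) it is not the identity. So $a$ and $w$ freely generate a free group, and so do $a^N$ and $w$. This proves both (i) and (ii) in this case.\qed

\subsection{Proof of Theorem~\ref{main} when $\ell>1/K$}
Now $a^-\neq a^+$; let $\gamma$ be a geodesic line joining these points. Consider its closed subsets
\begin{align*}
U&=\{y\in\gamma : (a^+,c^+)_y\leq1\text{ and }(a^+,c^-)_y\leq1\},\\
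V&=\{y\in\gamma : (a^-,c^+)_y\leq1\text{ or }(a^-,c^-)_y\leq1\}.
\end{align*}
They cover $\gamma$, by \eqref{eq-hyp} and because $(a^+,a^-)_y=0$ on $\gamma$. By \eqref{eq-far}, the points of $\gamma$ near $a^-$ are not in $U$, and those near $a^+$ are not in $V$. So both sets are non-empty, and there is a point $x\in U\cap V$. Replacing $c$ with $c^{-1}=ba^{-1}b^{-1}$ if necessary, we have
\begin{equation}\label{eq-three}
(a^+,c^+)_x\leq1,\qquad(a^+,c^-)_x\leq1,\qquad(a^-,c^+)_x\leq1.
\end{equation}

Put $w=c^{N-2}=ba^{\pm(N-2)}b^{-1}$, a word of length $N$. Every non-zero power of $a^N$ or of $w$ moves $x$ by at least
\begin{equation}\label{eq-long}
(N-2)\ell>2(J+1)\ell+10.
\end{equation}

\subsubsection{The free semigroup}
By \eqref{eq-three} and \eqref{eq-long}, for all $p,q>0$ each of the pairs
$$(a^{Np},w^q),\qquad(a^{Np},w^{-q}),\qquad(a^{-Np},w^q)$$
diverges at $x$. Write a non-empty positive word in $a^N$ and $w$ as an alternating product of positive powers of these two letters. By Lemma~\ref{pingpong}(ii), it sends $x$ into the half-space of its first factor. So it is not the identity and, by Lemma~\ref{pingpong}(i), it differs from every positive word beginning with the other letter. Cancelling common prefixes, we see that distinct positive words define distinct isometries. This proves (i).

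\subsubsection{The free group}
It remains to bound the fourth Gromov product, which measures the overlap of the axes of $a$ and $c$. This is where the absence of torsion is used.

\begin{lemma}\label{overlap}
If $\Gamma$ is torsion-free, then $(a^-,c^-)_x\leq(J+1)\ell+2$.
\end{lemma}

\begin{proof}
Suppose not. From $(a^-,c^-)_x>2$ and $(a^-,c^+)_x\leq1$ we get $(c^-,c^+)_x\leq2$ by \eqref{eq-hyp}; also $(a^-,a^+)_x=0$. For $1\leq j\leq J+1$, parts (ii) and (i) of Lemma~\ref{displacement} give
$$|a^{-j}|_x\leq j\ell+4,\qquad|c^{-j}|_x\leq j\ell+8,$$
$$(a^{-j}x,a^-)_x\geq j\ell-1,\qquad(c^{-j}x,c^-)_x\geq j\ell-1.$$
Since $(a^-,c^-)_x>j\ell$, two applications of \eqref{eq-hyp} yield $(a^{-j}x,c^{-j}x)_x\geq j\ell-3$, and therefore
$$d(a^{-j}x,c^{-j}x)\leq18.$$
Hence the elements $u_j=c^ja^{-j}$, for $0\leq j\leq J$, satisfy $|u_j|_x\leq18$ and
$$|u_j|_{a^{-1}x}\leq d(a^{-1}x,c^{-1}x)+d(c^{-j-1}x,a^{-j-1}x)\leq36.$$

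By the definition of $J$, there are $i<j$ with $d(u_ix,u_jx)\leq1/K$. The element $v=u_i^{-1}u_j=a^ic^{j-i}a^{-j}$ then satisfies
$$\max_{1\leq k\leq K}|v^k|_x\leq1,\qquad|ava^{-1}|_x=|v|_{a^{-1}x}\leq72.$$
We have $v\notin E(a)$, because $c^{j-i}\notin E(a)$. In particular $v\neq\mathrm{id}$, so $v$ is non-elliptic, $\Gamma$ being torsion-free. By Lemma~\ref{independent}(i), $a$ and $v$ are independent and $a\notin E(v)$. By Lemma~\ref{independent}(ii), $v$ and $ava^{-1}$ are independent. This contradicts \eqref{eq-M}.
\end{proof}

By Lemma~\ref{overlap}, \eqref{eq-three} and \eqref{eq-long}, if $\Gamma$ is torsion-free then $a^{Np}$ and $w^q$ diverge at $x$ for all non-zero $p,q$. By Lemma~\ref{pingpong}(ii), no non-trivial reduced word in $a^N$ and $w$ is the identity. This proves (ii), and completes the proof of Theorem~\ref{main}.\qed

\begin{obs}
The proof works in any proper, geodesic, $\delta$-hyperbolic space whose balls admit uniform covering bounds $C(R,r)$, for instance in hyperbolic graphs of bounded valency. Moreover, sets of diameter less than $\delta$ appear only in Lemma~\ref{overlap}. After enlarging $\delta$ so that $\delta\geq4r_0$, the bound $C(R,\delta)$ of Lemma~\ref{covering} has $s=r_0$ and needs no bicombing. So assertion (i) of Theorem~\ref{main} holds in every proper, geodesic, $\delta$-hyperbolic space which is $P_0$-packed at scale $r_0$.
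\end{obs}

\begin{thebibliography}{BCGS17}

\bibitem[BCGS17]{BCGS17} G.~Besson, G.~Courtois, S.~Gallot and A.~Sambusetti, \emph{Curvature-free Margulis lemma for Gromov-hyperbolic spaces}, arXiv:1712.08386.

\bibitem[BeF02]{BeF02} M.~Bestvina and K.~Fujiwara, \emph{Bounded cohomology of subgroups of mapping class groups}, Geom. Topol. 6 (2002), 69--89.

\bibitem[BF18]{BF18} E.~Breuillard and K.~Fujiwara, \emph{On the joint spectral radius for isometries of non-positively curved spaces and uniform growth}, arXiv:1804.00748.

\bibitem[BGT12]{BGT12} E.~Breuillard, B.~Green and T.~Tao, \emph{The structure of approximate groups}, Publ. Math. IH\'ES 116 (2012), 115--221.

\bibitem[BH99]{BH99} M.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[CDP90]{CDP90} M.~Coornaert, T.~Delzant and A.~Papadopoulos, \emph{G\'eom\'etrie et th\'eorie des groupes}, Lecture Notes in Math. 1441, Springer, 1990.

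\bibitem[Coo93]{Coo93} M.~Coornaert, \emph{Mesures de Patterson--Sullivan sur le bord d'un espace hyperbolique au sens de Gromov}, Pacific J. Math. 159 (1993), 241--270.

\bibitem[CS20]{CS20} N.~Cavallucci and A.~Sambusetti, \emph{Packing and doubling in metric spaces with curvature bounded above}, Math. Z. 300 (2022).

\bibitem[CS21]{CS21} N.~Cavallucci and A.~Sambusetti, \emph{Discrete groups of packed, non-positively curved, Gromov hyperbolic metric spaces}, arXiv:2102.09829.

\bibitem[DKL19]{DKL19} S.~Dey, M.~Kapovich and B.~Liu, \emph{Ping-pong in Hadamard manifolds}, M\"unster J. Math. 12 (2019), 453--471.

\bibitem[FT26]{FT26} K.~Fujiwara and R.~Tanaka, \emph{Drift and joint minimal displacement for groups acting on hyperbolic spaces}, arXiv:2610.19787.

\bibitem[J{\o}r76]{Jor76} T.~J{\o}rgensen, \emph{On discrete groups of M\"obius transformations}, Amer. J. Math. 98 (1976), 739--749.

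\bibitem[Mar93]{Mar93} G.~J.~Martin, \emph{On discrete isometry groups of negative curvature}, Pacific J. Math. 160 (1993), 109--127.

\bibitem[Shi63]{Shi63} H.~Shimizu, \emph{On discontinuous groups operating on the product of the upper half planes}, Ann. of Math. 77 (1963), 33--71.

\bibitem[Tit72]{Tit72} J.~Tits, \emph{Free subgroups in linear groups}, J. Algebra 20 (1972), 250--270.

\bibitem[V\"ai05]{Vai05} J.~V\"ais\"al\"a, \emph{Gromov hyperbolic spaces}, Expo. Math. 23 (2005), 187--231.

\end{thebibliography}

\end{document}
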